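# One short proof for dynamic and static higher-order dependency pairs

Claude

*Autonomous unpublished manuscript*

## Abstract

The higher-order dependency pair framework of Fuhs and Kop rests on two theorems. A system is non-terminating exactly when it has an infinite minimal formative chain of *dynamic* pairs. A non-terminating system that is accessible function passing has an infinite computable formative chain of *static* pairs. The original proofs are separate, and together take twenty-six lemmas.

We derive both theorems from one argument of five lemmas, supported by short treatments of arities and of the computability predicate. Termination and computability obey the same local rule, so a failure of either can be followed through a lazily taken head step. We also give counterexamples showing that three details of the original definitions must be corrected for the theorems to hold.

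## 1 Introduction

Higher-order term rewriting combines rewrite rules with the typed $\lambda$-calculus, and many arguments about it depend on termination. Dependency pairs (DPs) [1] reduce termination to the absence of infinite chains of function calls. In the higher-order setting there are two styles. Dynamic DPs include calls to functional parameters and apply to every system. Static DPs omit those calls, at the price of a restriction on the rules.

Fuhs and Kop [8] place both styles in one framework. Every termination proof in that framework starts from one of two chain theorems [8, Thms. 3.13 and 3.25]. The two theorems are stated in a common language, but are proved independently. One proof tracks non-terminating terms, and the other tracks non-computable terms using a theory of reducibility candidates.

In this paper, we prove them together. There are three ingredients.

1. **Lazy head steps.** We count $\beta$ among the rules, and reduce before a head step only as far as matching requires. Every step then comes with a formative reduction, and the $\beta$-entries of a chain need no construction of their own.
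2. **One progress lemma.** Call a term *bad* if it is non-terminating, or alternatively if it is non-computable. In either sense, a bad term with good parts has a lazy step to a bad term. This supplies the next step of both kinds of chain. It also gives the closure properties of computability, replacing the theory of neutral terms.
3. **One descent.** In both styles, the next DP is read off from a minimal bad part of the right-hand side.

These replace twenty-six lemmas in Appendices A–D of [8], a few of which are more general than the chain theorems need. Beyond elementary facts, we quote only strong normalisation of the simply-typed $\lambda$-calculus and the Knaster–Tarski theorem.

We prove the theorems with all their features: infinite, non-left-linear and non-$\beta$-normal rule sets, meta-variable conditions, and formative, minimal and computable chains. We depart from the letter of [8] in three places.

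- **(R1)** In rules, a meta-variable takes exactly its declared number of arguments. The syntax of [8] allows more for the sake of later DP transformations, but none of its example rules uses this.
- **(R2)** An argument of a variable $x$ is accessible only if $x$ does not occur in it. The proof in [8] assumes this, although the definition omits it.
- **(R3)** A computable chain constrains fully applied sub-meta-terms, rather than all their prefixes.

Only (R1) concerns the dynamic theorem. Appendix C shows that dropping (R1) makes both theorems false, and that dropping (R2) or (R3) makes the static theorem false.

***Related Work.*** The use of minimal counterexamples goes back to Arts and Giesl [1]. Dynamic DPs originate in [17]. The closest precursors of the dynamic theorem are due to Kop and van Raamsdonk [14] and Kop [13]. From this line of work we take the choice of a subterm inside a contractum, and the postponement argument behind formative reductions (see also [7]).

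Static DPs are studied in [2, 15]. Blanqui's proof [2] is short, but it quotes the properties of computability, requires type-preserving DPs that free no bound variables, and yields neither formative nor computable chains. The published static framework [9] keeps the construction over reducibility candidates from [8]. It adopts (R1) and (R2), and works with fully applied subterms. Later static results [3, 6, 11] concern other formalisms. We know of no shorter proof of the two theorems treated here.

Several of our tools are standard. Computability is due to Tait and Girard [18, 10], and its fixpoint definition with accessible arguments follows [4, 5]. Separating head steps from internal steps is familiar from standardisation [19], and writing $\beta$ with meta-variables from [12]. For termination in the $\lambda$-calculus, Lemma 4.5(c) is a form of the perpetuality lemma of [16]. Lemma 4.8 combines an invariant from [2] with a constructor trick from [8], and the translation in Appendix A is that of [8]. Our contributions are the common argument for the two styles and the counterexamples.

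Sec. 2 fixes the formalism, and Sec. 3 states the two theorems. Sec. 4 proves them, and Sec. 5 concludes. The appendices treat arities, the computability predicate and the counterexamples.

## 2 Preliminaries

### 2.1 Higher-order term rewriting using AFSMs

We work with *algebraic functional systems with meta-variables* (AFSMs) [8].

**Definition 2.1 (Terms and meta-terms).** Types are built with $\to$ from a set of *sorts*, also called base types. *Terms* are simply-typed $\lambda$-terms, modulo $\alpha$, over typed variables and a set $\mathcal F$ of typed function symbols. *Meta-terms* may also contain expressions $Z[s_1,\dots,s_k]$. Here $Z$ is a *meta-variable*, whose declaration fixes $k$ and the types involved. We write $Z$ for $Z[\,]$, and $FV(s)$ and $FMV(s)$ for the free variables and the meta-variables of $s$. We call $s$ *closed* if $FV(s)=\emptyset$.

Each meta-term is uniquely of the form $h\,s_1\cdots s_n$ with $h$ not an application. We call $h$ its *head*, the $s_i$ its *arguments*, and the $h\,s_1\cdots s_j$ with $0\le j\le n$ its *prefixes*. The *immediate subterms* of $s\,t$ are $s$ and $t$, and that of $\lambda x.s$ is $s$. The transitive closure of this relation is the strict subterm relation $\rhd$. A variable that is freed by passing below its binder is always chosen fresh.

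**Definition 2.2 (Substitution and rewriting).** Substitutions preserve types. A substitution $\gamma$ maps a meta-variable $Z$ to a term $\lambda x_1\dots x_k.w$, where $w$ is called the *body*, and $Z[\vec s\,]\gamma=w[\vec x:=\vec s\gamma]$.

A *pattern* is one of the following: $Z[\vec x]$ with distinct variables $\vec x$; an abstraction of a pattern; or a variable or symbol applied to zero or more patterns. It is *linear* if no meta-variable occurs twice. It is *fully extended* if each meta-variable has among its arguments every variable bound above it.

A *rule* $\ell\Rightarrow r$ consists of closed meta-terms of one type, where $\ell$ is a pattern headed by a symbol and $FMV(r)\subseteq FMV(\ell)$. Given a set $\mathcal R$ of rules, $\to$ is the closure under contexts of $\beta$-reduction and of all steps $\ell\gamma\to r\gamma$. Symbols that head a left-hand side are *defined*, and the others are *constructors*. As in [8], there are constructors of every type.

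**Definition 2.3 (Arity).** An *arity function* gives each symbol $f$ a number $ar(f)$, at most the number of arguments that its type permits. It is *maximal* if equality always holds. A meta-term *respects* $ar$ if each occurrence of a symbol $f$ has at least $ar(f)$ arguments. An *AFSM* is a triple $(\mathcal F,\mathcal R,ar)$ in which both sides of every rule respect $ar$. It is *terminating* if all terms are, whether or not they respect $ar$.

We fix an AFSM, and use the following standard facts.

- **(S1)** Reduction is closed under substitution for variables. If $\delta\to^*\gamma$, meaning $\delta(Z)\to^*\gamma(Z)$ for all $Z$, then $r\delta\to^* r\gamma$.
- **(S2)** No infinite $(\to\cup\,\rhd)$-sequence starts in a terminating term, because subterm steps can be postponed.
- **(S3)** Respect for $ar$ is preserved by reduction, and by instantiation with terms that respect $ar$.
- **(S4)** Every simply-typed $\lambda$-term terminates under $\beta$-reduction [10, Ch. 6].

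**Definition 2.4 (Head and internal steps).** The *components* of a term $h\,s_1\cdots s_n$ are the $s_i$, together with $u$ if $h=\lambda x.u$. A step inside a component is *internal*. Any other step is a *head step*.

Let $\mathcal R^{\mathrm{ext}}$ consist of all well-typed rules $\ell\,\vec W\Rightarrow r\,\vec W$, where $\ell\Rightarrow r\in\mathcal R$ and $\vec W$ is a possibly empty list of fresh meta-variables. The *head rules* are the elements of $\mathcal R^{\mathrm{ext}}$ together with, at all types, the *$\beta$-rules*
$$(\lambda x.Z[x])\;Y\;\vec W\ \Rightarrow\ Z[Y]\;\vec W .$$

Thus the head steps are exactly the steps $\ell\gamma\to r\gamma$ for a head rule $\ell\Rightarrow r$.

### 2.2 Computability

**Definition 2.5 (Accessible arguments).** Fix a quasi-ordering $\succeq$ on sorts, with equivalence $\approx$ and well-founded strict part $\succ$. For a sort $\iota$ and a type $\sigma=\sigma_1\to\dots\to\sigma_m\to\kappa$ with result sort $\kappa$, let

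- $\iota\succeq_+\sigma$ if $\iota\succeq\kappa$ and $\iota\succ_-\sigma_i$ for all $i$;
- $\iota\succ_-\sigma$ if $\iota\succ\kappa$ and $\iota\succeq_+\sigma_i$ for all $i$.

For a symbol $f$ of type $\sigma_1\to\dots\to\sigma_m\to\iota$, let $Acc(f)=\{i\mid \iota\succeq_+\sigma_i\}$. For a variable $x$ of that type, $Acc(x)$ contains those $i$ for which the result sort $\kappa$ of $\sigma_i$ satisfies $\iota\succeq\kappa$.

The relation $\unrhd_{\mathrm{acc}}$ is the reflexive-transitive closure of the following steps:

- from $\lambda x.s$ to $s$;
- from $f\,\vec s$ to $s_i$, if $i\in Acc(f)$;
- from $x\,\vec s$ to $s_i$, if $i\in Acc(x)$ and $x\notin FV(s_i)$.

**Definition 2.6 (Computability).** Let $I$ be any set of base-type terms. A base-type term is *$I$-computable* if it lies in $I$. A term $s:\sigma\to\tau$ is *$I$-computable* if $s\,t$ is $I$-computable for every $I$-computable $t:\sigma$. Between base-type terms, let $f\,\vec s\rightsquigarrow_I s_i\,\vec t$ if $i\in Acc(f)$ and all $t_j$ are $I$-computable.

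**Theorem 2.7 (cf. [8, Thm. 2.12]).** *There is a set $C$ of base-type terms with the following property.*

> **(C)** *A base-type term $s$ is in $C$ iff $s$ terminates under $\to\cup\rightsquigarrow_C$ and, whenever $s\to^* f\,\vec s$, each $s_i$ with $i\in Acc(f)$ is $C$-computable.*

*Every such $C$ also satisfies the following local rule.*

> **(L)** *A base-type term $s$ is in $C$ iff its one-step reducts are in $C$ and, if $s=f\,\vec s$, each $s_i$ with $i\in Acc(f)$ is $C$-computable.*

The proof is in Appendix B. We fix an arbitrary such $C$, and say *computable* for $C$-computable. In Sec. 4 we use only (L) and the termination of the members of $C$.

## 3 Higher-order dependency pairs

The notions in this section are those of [8], subject to (R1)–(R3).

### 3.1 Common definitions

**Definition 3.1 (Marks and pairs).** For each defined symbol $f$ we add a constructor $f^\sharp$ of the same type and arity. From now on terms, including those in $C$, may contain these symbols. If $s=f\,s_1\cdots s_k$ with $f$ defined and $k=ar(f)$, let $s^\sharp=f^\sharp\,s_1\cdots s_k$. Otherwise let $s^\sharp=s$.

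A *pair* $\ell\Rrightarrow p\ (A)$ consists of a closed meta-term $\ell$, a meta-term $p$ and a set $A$ of *conditions* $Z:i$. A substitution $\gamma$ *respects* $A$ if, for each $Z:i$ in $A$ with $\gamma(Z)=\lambda\vec x.w$, the variable $x_i$ is free in $w$.

**Definition 3.2 (Successors and candidates).** The *successor* relation $\blacktriangleright_A$ is given by
$$
\begin{array}{rcll}
\lambda x.u &\blacktriangleright_A& u,\\
h\,s_1\cdots s_n&\blacktriangleright_A& s_i,\\
(\lambda x.u)\,s_0\,\vec s&\blacktriangleright_A& u[x:=s_0]\,\vec s,\\
Z[\vec t\,]\,\vec s&\blacktriangleright_A& t_i&\text{if }(Z:i)\in A.
\end{array}
$$
We write $r\unrhd_A p$ if $p$ is a prefix of some $q$ with $r\blacktriangleright_A^* q$. We call $p\ (A)$ a *candidate* of $r$ if $A$ is inclusion-minimal with $r\unrhd_A p$, and one of the following holds:

- $p$ is headed by a defined symbol $f$ with at least $ar(f)$ arguments;
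- $p$ is headed by a meta-variable, and is not just $Z[\vec x]$ with distinct variables $\vec x$.

**Definition 3.3 (Dependency chain).** Let $\gamma$ respect $A$ and rename the free variables of $p$ to distinct fresh ones. A *link* of $\ell\Rrightarrow p\ (A)$ is a couple of terms $(\ell\gamma,t)$ such that

- $t=p\gamma$, if $p$ is a symbol or an application;
- $t=v^\sharp[\vec x:=\vec u\gamma]$, if $p=Z[\vec u]$ and $\gamma(Z)=\lambda\vec x.w$. Here $v$ is a non-variable subterm of $w$ in which some $x_j$ is free.

A *$\beta$-pair* is $\ell\Rrightarrow r\ (\emptyset)$ for a $\beta$-rule $\ell\Rightarrow r$. A *$(\mathcal P,\mathcal R)$-chain* is an infinite sequence $(\rho_i,s_i,t_i)$ in which $\rho_i$ is in $\mathcal P$ or is a $\beta$-pair, and $(s_i,t_i)$ is a link of $\rho_i$. Moreover, either $t_i=s_{i+1}$, or $t_i$ is headed by a symbol and reduces internally to $s_{i+1}$.

The links of $\beta$-pairs are precisely the `beta` entries of [8]. Its two cases for these entries correspond to $\vec W$ being non-empty or empty.

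**Definition 3.4 (Minimal and formative chains).** For a pattern $\ell$, a reduction $s\to^*\ell\gamma$ is *$\ell$-formative* in the following inductively defined cases.

1. $\ell$ is not a fully extended linear pattern.
2. $\ell=Z[\vec x]$ and $s=\ell\gamma$.
3. $s=a\,\vec s$ and $\ell=a\,\vec\ell$ for a variable or symbol $a$, and the reduction consists of $\ell_i$-formative reductions $s_i\to^*\ell_i\gamma$.
4. $s=\lambda x.s_1$ and $\ell=\lambda x.\ell_1$, and it consists of an $\ell_1$-formative reduction $s_1\to^*\ell_1\gamma$.
5. It is a head $\beta$-step followed by an $\ell$-formative reduction.
6. $\ell$ is not of the form $Z[\vec x]$, and the reduction is $s\to^*\ell'\delta\to r'\delta\to^*\ell\gamma$ with $\ell'\Rightarrow r'\in\mathcal R^{\mathrm{ext}}$. Here the first part is $\ell'$-formative and the last part is $\ell$-formative.

A chain is *formative* if $t_i\to^*s_{i+1}$ is $\ell$-formative whenever $\rho_{i+1}\in\mathcal P$ has left-hand side $\ell$. It is *minimal* if the strict subterms of every $t_i$ terminate.

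### 3.2 Dynamic higher-order dependency pairs

**Definition 3.5.** The set $DDP(\mathcal R)$ consists of the pairs $\ell^\sharp\Rrightarrow p^\sharp\ (A)$ such that $\ell\Rightarrow r\in\mathcal R^{\mathrm{ext}}$, $p\ (A)$ is a candidate of $r$, and not $\ell\rhd p$.

**Theorem 3.6 ([8, Thm. 3.13]).** *A non-terminating AFSM has a minimal formative $(DDP(\mathcal R),\mathcal R)$-chain. Conversely, an AFSM with any $(DDP(\mathcal R),\mathcal R)$-chain is non-terminating.*

The full proof is in Sec. 4.4.

### 3.3 Static higher-order dependency pairs

**Definition 3.7.** The AFSM is *accessible function passing* (AFP) if $ar$ is maximal and the sort ordering can be chosen as follows: for every rule $f\,\vec\ell\Rightarrow r$ and every $Z\in FMV(r)$, some $\ell_i\unrhd_{\mathrm{acc}}Z[\vec x]$. We take $C$ relative to such an ordering.

The set $SDP(\mathcal R)$ consists of the pairs $\ell^\sharp\Rrightarrow \mathit{metafy}(p^\sharp)\ (A)$ such that $\ell\Rightarrow r\in\mathcal R$, and $p\ (A)$ is a candidate of $r$ headed by a symbol $f$ with exactly $ar(f)$ arguments. Here $\mathit{metafy}$ replaces the free variables by fresh meta-variables without arguments.

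**Example 3.8.** Let $\mathsf{lim}:(\mathsf{nat}\to\mathsf{ord})\to\mathsf{ord}$. The rule $f\,(\mathsf{lim}\,H)\Rightarrow\mathsf{lim}\,(\lambda n.f\,(H\,n))$ is AFP when $\mathsf{ord}\succ\mathsf{nat}$. Its dynamic pairs have right-hand sides $f^\sharp\,(H\,n)$ and $H\,n$. Its only static pair has right-hand side $f^\sharp\,(H\,N)$.

**Definition 3.9 (Computable chain).** A chain is *computable* if it has no $\beta$-pairs and each of its links, say of $\ell\Rrightarrow p\ (A)$, has the form $(\ell\gamma,p\gamma)$ with the following property. Whenever $p\blacktriangleright_B^*v$ and $\gamma$ respects $B$, the term $(\lambda\vec y.v)\gamma$ is computable, where $\vec y$ lists $FV(v)$.

**Theorem 3.10 ([8, Thms. 3.22 and 3.25]).** *A non-terminating AFP system has a $(SDP(\mathcal R),\mathcal R)$-chain that is computable, formative and minimal.*

The full proof is in Sec. 4.5.

## 4 The unified proof

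### 4.1 Lazy steps

**Definition 4.1.** There is a *lazy step* $s\rightarrowtail r\delta$ if $\ell\Rightarrow r$ is a head rule and one of the following holds:

- it is a $\beta$-rule, and $s=\ell\delta$;
- it is in $\mathcal R^{\mathrm{ext}}$, and there is an internal $\ell$-formative reduction $s\to^*\ell\delta$.

A lazy step is a non-empty reduction. By cases 5 and 6 of Def. 3.4, a lazy step followed by an $\ell$-formative reduction is $\ell$-formative, provided $\ell$ is not of the form $Z[\vec x]$.

Below a binder we meet patterns with free variables. For these we consider only substitutions $\gamma$ such that, for each $Z[\vec x]$ in the pattern, no $x_i$ is free in $\gamma(Z)$. Then $\gamma(Z)=\lambda\vec x.(Z[\vec x]\gamma)$.

**Lemma 4.2 (Reordering).**

(a) *If $s$ terminates and $s\to^*\ell\gamma$ for a pattern $\ell$, then there is an $\ell$-formative reduction $s\to^*\ell\delta$ with $\delta\to^*\gamma$.*

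(b) *If the components of $s$ terminate, and $s\to^*t$ by a reduction that contains a head step, then $s\rightarrowtail s'\to^*t$ for some $s'$.*

*Proof.* Assume first that (a) holds for the components of a term $s$. We draw two consequences.

(i) *An internal reduction $s\to^*\ell\gamma$, with $\ell$ a pattern not of the form $Z[\vec x]$, can be replaced by an internal $\ell$-formative reduction $s\to^*\ell\delta$ with $\delta\to^*\gamma$.*

If $\ell$ is not fully extended and linear, keep the given reduction. Otherwise, $s$ and $\ell$ are either $a\,\vec s$ and $a\,\vec\ell$, or $\lambda x.s_1$ and $\lambda x.\ell_1$. Apply (a) to each $s_i\to^*\ell_i\gamma$, and let $\delta$ be the union of the resulting substitutions. Their domains are disjoint by linearity. In the abstraction case, $x$ is an argument of every meta-variable, so it is not free in any $\delta(Z)$. Hence case 3 or 4 of Def. 3.4 applies.

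(ii) *The conclusion of (b) holds for $s$.*

Let $\ell\gamma\to r\gamma$ be the first head step, so that $s\to^*\ell\gamma$ is internal. For a $\beta$-rule, $s$ is already an instance $\ell\delta$ with $\delta\to^*\gamma$. For any other head rule, take $\delta$ from (i). In both cases $s\rightarrowtail r\delta\to^*r\gamma\to^*t$ by (S1).

We now prove (a) by induction on $s$ along $\to\cup\,\rhd$, so (i) and (ii) are available for $s$. If $\ell=Z[\vec x]$, take $\delta(Z)=\lambda\vec x.s$. Otherwise, if the reduction is internal, use (i). If it is not, (ii) gives $s\rightarrowtail s'\to^*\ell\gamma$. Apply the induction hypothesis to $s'$ and put the lazy step in front.

Finally, (b) follows from (a) and (ii). ∎

### 4.2 Good and bad terms

**Definition 4.3.** We argue in two modes at once. In *mode T*, a term is *good* if it terminates. In *mode C*, it is *good* if it is computable. Other terms are *bad*.

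Reducts of good terms are good. In mode C, this follows from (L) after applying the term to computable arguments.

**Lemma 4.4 (Progress).** *Let $s$ be a bad term whose components terminate. In mode C, assume also that $s$ has base type and that, if its head is a symbol, its arguments are good. Then $s\rightarrowtail s'$ for some bad $s'$.*

*Proof.* Internal reduction from $s$ terminates, and preserves the assumptions on components, type and arguments. So $s$ reduces internally to a bad term $u$ whose internal one-step reducts are all good.

Some one-step reduct $t$ of $u$ is bad. This is clear in mode T, and is (L) in mode C. The step $u\to t$ must be a head step. Lemma 4.2(b) now gives $s\rightarrowtail s'\to^*t$, and $s'$ is bad because $t$ is. ∎

**Lemma 4.5 (Closure).** *In both modes:*

(a) *Good terms terminate, and variables are good.*

(b) *If $a$ is a variable or constructor and all $s_i$ are good, then $a\,\vec s$ is good.*

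(c) *If $v$ and $u[x:=v]\,\vec w$ are good, then so is $(\lambda x.u)\,v\,\vec w$.*

*In mode C, moreover:*

(d) *If $u[x:=v]$ is good for all good $v$, then $\lambda x.u$ is good.*

*Proof.* Part (a) is trivial in mode T. In mode C we use induction on the type. A computable term, applied to variables until it has base type, lies in $C$ and so terminates. A variable, applied to computable arguments until it has base type, has terminating components and no lazy step. It is therefore good by Lemma 4.4.

For (b) and (c), in mode C we first append computable arguments to reach base type. The components terminate by (a), using (S1) for $u$. The term in (b) has no lazy step, and the only lazy step of the term in (c) leads to a good term. So both are good by Lemma 4.4.

Part (d) is (c) with $\vec w$ empty. ∎

### 4.3 Descent through a right-hand side

**Definition 4.6.** Fix a substitution $\gamma$ for meta-variables. The variables of meta-terms are chosen distinct from the free variables of its values.

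In mode C, a *valuation* for a meta-term $q$ substitutes computable terms for the free variables of $q$. In mode T, the only valuation is the identity. We call $q$ *safe* if $q\gamma\theta$ is good for every valuation $\theta$.

We write $\blacktriangleright$ for $\blacktriangleright_A$, where $A$ is the set of all conditions that $\gamma$ respects. The *descendants* of $q$ are the $q'$ with $q\blacktriangleright^+q'$.

**Lemma 4.7 (Descent).** *Let $r$ be unsafe. In mode C, assume that the pattern $Z[\vec x]$ is safe for every $Z\in FMV(r)$. Then $r\blacktriangleright^*q$ for an unsafe $q$ whose descendants are all safe. The head of $q$ is a defined symbol or, in mode T only, a meta-variable application.*

*Proof.* Read $Z[\vec t\,]$ as a constant applied to $\vec t$. Each $\blacktriangleright$-step is then a $\beta$-step or a step to a strict subterm. So $\blacktriangleright$ is well-founded by (S2) and (S4), and an unsafe $q$ with safe descendants exists.

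Write $q=h\,\vec q$, and let $\theta$ be a valuation. All $q_i\gamma\theta$ are good. We show that any head other than those claimed would make $q\gamma\theta$ good, contradicting that $q$ is unsafe.

- If $h$ is a constructor, or a variable in mode T, use Lemma 4.5(b).
- If $h$ is an abstraction and $\vec q$ is non-empty, the contractum is a successor of $q$, hence safe. Use Lemma 4.5(c).
- If $q=\lambda x.u$, then $u$ is safe. This suffices in mode T. In mode C, use Lemma 4.5(d).
- In mode C, if $h$ is a variable or $Z[\vec t\,]$, it suffices that $h\gamma\theta$ is computable. For a variable this holds by the choice of $\theta$. Otherwise $h\gamma\theta=w[\vec x:=\vec t\gamma\theta]$, where $\gamma(Z)=\lambda\vec x.w$. If $x_i$ is free in $w$, then $t_i$ is a successor of $q$, so $t_i\gamma\theta$ is computable. Safety of $Z[\vec x]$ gives the claim. ∎

If $p$ is a prefix of this $q$, then $r\unrhd_A p$ for a finite set $A$ that $\gamma$ respects. We may shrink $A$ until it is inclusion-minimal, and we call the result a *minimal set of conditions for $p$*.

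### 4.4 The dynamic theorem

*Proof of Thm. 3.6.* We work in mode T. Lemma 4.4 has the following consequence, because the rules respect $ar$.

> **(†)** If a non-terminating term has terminating strict subterms and is headed by a symbol $f$, then $f$ is defined and has at least $ar(f)$ arguments.

Call a term *critical* if it is non-terminating, has terminating strict subterms, and respects $ar$. Suppose the AFSM is non-terminating. By Lemma A.1, some non-terminating term respects $ar$. A smallest non-terminating subterm of it can violate $ar$ only at its head, so it is critical by (†).

Given a critical $t$, we construct a link $(s^\sharp,t'^\sharp)$ that may follow $t^\sharp$ in a formative chain, with $t'$ critical. Iterating this gives the required chain. It is minimal, since the strict subterms of a critical term still terminate after its head is marked.

*The rule.* Lemma 4.4 gives a head rule $\ell\Rightarrow r$ and an internal reduction $t\to^*s=\ell\gamma$ with $r\gamma$ non-terminating. This reduction is empty for a $\beta$-rule and $\ell$-formative otherwise. Marking the heads turns it into the required reduction $t^\sharp\to^*s^\sharp=\ell^\sharp\gamma$.

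The immediate subterms of $s$ are reducts of those of $t$, so all strict subterms of $s$ terminate. Up to renaming, these include the bodies of all $\gamma(Z)$. The bodies also respect $ar$, since $s$ does.

*The link.* Take $q$ from Lemma 4.7. Let $p$ be the shortest prefix of $q$ such that $p\gamma$ is non-terminating, and let $A$ be a minimal set of conditions for $p$. Define $v$ and $\sigma$ as follows.

- If $p$ is a symbol or an application, let $v=p$ and $\sigma=\gamma$. Each immediate subterm of $v$ is a shorter prefix of $q$ or a successor of $q$.
- Otherwise $p=Z[\vec u]$ with $\gamma(Z)=\lambda\vec x.w$. Let $\sigma=[\vec x:=\vec u\gamma]$, so that $p\gamma=w\sigma$. Let $v$ be a smallest subterm of $w$ such that $v\sigma$ is non-terminating. As $w$ terminates, some $x_j$ is free in $v$. Also $v\ne x_j$, since otherwise $u_j$ would be an unsafe successor of $q$.

Put $t'=v\sigma$. In both cases the immediate subterms of $t'$ are instances of immediate subterms of $v$, and they terminate. By (S3), $t'$ can violate $ar$ only at its head, so it is critical by (†).

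Moreover, $t'^\sharp=v^\sharp\sigma$. This is clear if the head of $v$ is not instantiated. If it is, then $v$ has at least one argument and the instance of its head respects $ar$. A symbol at the head of $t'$ then has more arguments than its arity, so neither side is marked.

The free variables of $p$ are fresh by convention. Hence $(s^\sharp,t'^\sharp)$ is a link of $\rho=\ell^\sharp\Rrightarrow p^\sharp\ (A)$.

*The pair.* Suppose $\ell\Rightarrow r$ is a $\beta$-rule. The descendants of $r$ are among $Y$ and $\vec W$, which are safe, so $q=r$. Proper prefixes of $r$ instantiate to reducts of proper prefixes of $s$, so $p=r$. Thus $\rho$ is a $\beta$-pair.

Suppose instead that $\ell\Rightarrow r\in\mathcal R^{\mathrm{ext}}$. We have neither $\ell\rhd p$ nor $p=Z[\vec x]$ with distinct variables, for in both cases $p\gamma$ would be a renaming of a strict subterm of $s$. If $p$ is headed by a symbol, it has enough arguments by (†). So $p\ (A)$ is a candidate of $r$, and $\rho\in DDP(\mathcal R)$. This proves the first claim.

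*The converse.* Take a chain and erase all marks in its terms and substitutions. Reductions are preserved, since no rule contains a mark. Each $\rho_i$ comes from a head rule $\ell\Rightarrow r$ and some $p$ with $r\unrhd_Ap$.

If $\gamma$ respects $A$, then $q\blacktriangleright_Aq'$ implies $q\gamma\to q'\gamma$ or $q\gamma\unrhd q'\gamma$. For the last clause of Def. 3.2, this is because the relevant variable occurs in the body of $\gamma(Z)$. Giving freed variables the fresh names used by the link, we obtain
$$s_i=\ell\gamma\ \to\ r\gamma\ \ (\to\cup\,\rhd)^*\ \ p\gamma\ \unrhd\ t_i\ \to^*\ s_{i+1}.$$
By (S2), $s_0$ is non-terminating. ∎

The converse does not use (R1). For a meta-variable with extra arguments, one only has to $\eta$-expand its value before taking the body, as in [8].

### 4.5 The static theorem

We now work in mode C.

**Lemma 4.8 (Accessibility).** *If $q$ is safe and $q\unrhd_{\mathrm{acc}}q'$, then $q'$ is safe.*

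*Proof.* It suffices to treat one step. Let $\theta$ be a valuation for $q'$, extended by the identity on other variables.

If $q=\lambda x.q'$, then $q'\gamma\theta$ is a reduct of the computable term $(q\gamma\theta)\,\theta(x)$.

If $q=f\,\vec q$ and $q'=q_i$, apply $q\gamma\theta$ to variables to reach base type, and use (L).

Finally, let $q=x\,\vec q$ and $q'=q_i$, where $x:\sigma_1\to\dots\to\sigma_m\to\iota$. Take computable $\vec u$ such that $q_i\gamma\theta\,\vec u$ has base type $\kappa$. Then $\iota\succeq\kappa$, so a constructor $c:\kappa\to\iota$ has an accessible argument. The term
$$e=\lambda y_1\dots y_m.\,c\,(y_i\,\vec u)$$
is computable by Lemma 4.5(b) and (d). Redefine $\theta(x)$ as $e$. This leaves $q_i\gamma\theta$ unchanged, because $x\notin FV(q_i)$. Applied to variables, the computable term $q\gamma\theta$ now reduces to $c\,(q_i\gamma\theta\,\vec u)$. By (L), $q_i\gamma\theta\,\vec u$ is computable. ∎

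*Proof of Thm. 3.10.* Now call a term *critical* if it is bad, has base type, and consists of a defined symbol applied to computable arguments.

A non-terminating term is unsafe for the empty $\gamma$, by Lemma 4.5(a). Lemma 4.7 therefore yields a bad term that consists of a defined symbol applied to computable arguments. Appending suitable computable arguments makes it critical. As before, it remains to pass from a critical $t$ to a link ending in $t'^\sharp$, with $t'$ critical.

*The rule.* As $ar$ is maximal, all rules have base type and $\mathcal R^{\mathrm{ext}}=\mathcal R$. Lemma 4.4 gives a rule $\ell=f\,\vec\ell\Rightarrow r$ and an internal $\ell$-formative reduction $t\to^*\ell\gamma$ with $r\gamma$ bad. Marking the heads gives the required reduction $t^\sharp\to^*\ell^\sharp\gamma$.

Each $\ell_i\gamma$ is a reduct of a computable term, so the closed patterns $\ell_i$ are safe. By AFP and Lemma 4.8, $Z[\vec x]$ is safe for every $Z\in FMV(r)$.

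*The link.* Lemma 4.7 gives $q=g\,\vec q$, with $g$ defined and all descendants safe, and a valuation $\theta$ such that $t'=q\gamma\theta$ is bad. Since $r$ respects $ar$, so does $q$. Hence $q$ has base type, and $t'$ is critical.

Let $A$ be a minimal set of conditions for $q$, and let $p=\mathit{metafy}(q^\sharp)$. Then $\ell^\sharp\Rrightarrow p\ (A)$ is in $SDP(\mathcal R)$. Extend $\gamma$ to $\gamma'$ by sending the meta-variable that replaces $x$ to $\theta(x)$. Then $(\ell^\sharp\gamma',p\gamma')=(\ell^\sharp\gamma,t'^\sharp)$ is a link of this pair.

*Computability.* Suppose $p\blacktriangleright_B^*v$ and $\gamma'$ respects $B$, and let $\vec y$ list $FV(v)$.

If $v=p$, then $\vec y$ is empty, and $v\gamma'$ is a constructor applied to computable arguments. It is computable by Lemma 4.5(b). In particular it terminates, so the chain is minimal.

Otherwise, $v$ arises from a descendant of $q$ by the replacement made by $\mathit{metafy}$, since that replacement commutes with successor steps. This descendant is safe, so $v\gamma'[\vec y:=\vec u]$ is computable for all computable $\vec u$. By repeated use of Lemma 4.5(d), $(\lambda\vec y.v)\gamma'$ is computable. ∎

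**Remark 4.9.** The condition of Def. 3.9 also holds for every prefix of $v$ that is headed by a variable, meta-variable or constructor. Its successors are successors of $v$, so the case analysis of Lemma 4.7 applies. Thus (R3) is needed only for proper prefixes headed by an abstraction or a defined symbol. Ex. C.2 shows that the condition can fail for both kinds.

## 5 Conclusions and Future Work

The dynamic and static chain theorems follow from the same two moves: take a lazy step to a bad term, and descend to a minimal unsafe part of the right-hand side. After that, the dynamic theorem needs only the choice of a prefix and a subterm. The static theorem needs only that accessible subterms inherit safety.

***Future work.*** The small number of inductions makes this proof a natural target for formalisation. Ex. C.3 shows that (R2) is needed for computable chains. We have not settled whether it is needed if one asks only for a minimal formative static chain.

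## References

[1] T. Arts and J. Giesl. Termination of term rewriting using dependency pairs. *Theoretical Computer Science* 236, 2000.

[2] F. Blanqui. Higher-order dependency pairs. *Proc. WST*, 2006. arXiv:1804.08855.

[3] F. Blanqui, G. Genestier and O. Hermant. Dependency pairs termination in dependent type theory modulo rewriting. *Proc. FSCD*, 2019. arXiv:1906.11649.

[4] F. Blanqui, J.-P. Jouannaud and M. Okada. Inductive-data-type systems. *Theoretical Computer Science* 272, 2002.

[5] F. Blanqui, J.-P. Jouannaud and A. Rubio. The computability path ordering. *Logical Methods in Computer Science* 11(4), 2015.

[6] C. Fuhs, L. Guo and C. Kop. An innermost DP framework for constrained higher-order rewriting. *Proc. FSCD*, 2025.

[7] C. Fuhs and C. Kop. First-order formative rules. *Proc. RTA-TLCA*, 2014. arXiv:1404.7695.

[8] C. Fuhs and C. Kop. The unified higher-order dependency pair framework. arXiv:1805.09390, 2018.

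[9] C. Fuhs and C. Kop. A static higher-order dependency pair framework. *Proc. ESOP*, 2019. arXiv:1902.06733.

[10] J.-Y. Girard, Y. Lafont and P. Taylor. *Proofs and Types*. Cambridge University Press, 1989.

[11] L. Guo, K. Hagens, C. Kop and D. Vale. Higher-order constrained dependency pairs for (universal) computability. *Proc. MFCS*, 2024. arXiv:2406.19379.

[12] J. W. Klop, V. van Oostrom and F. van Raamsdonk. Combinatory reduction systems: introduction and survey. *Theoretical Computer Science* 121, 1993.

[13] C. Kop. *Higher Order Termination*. PhD thesis, VU Amsterdam, 2012.

[14] C. Kop and F. van Raamsdonk. Dynamic dependency pairs for algebraic functional systems. *Logical Methods in Computer Science* 8(2:10), 2012.

[15] K. Kusakari, Y. Isogai, M. Sakai and F. Blanqui. Static dependency pair method based on strong computability for higher-order rewrite systems. *IEICE Transactions on Information and Systems*, 2009. arXiv:1109.5468.

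[16] F. van Raamsdonk, P. Severi, M. H. Sørensen and H. Xi. Perpetual reductions in λ-calculus. *Information and Computation* 149, 1999.

[17] M. Sakai, Y. Watanabe and T. Sakabe. An extension of the dependency pair method for proving termination of higher-order rewrite systems. *IEICE Transactions on Information and Systems* E84-D(8), 2001.

[18] W. W. Tait. Intensional interpretations of functionals of finite type I. *Journal of Symbolic Logic* 32, 1967.

[19] M. Takahashi. Parallel reductions in λ-calculus. *Information and Computation* 118, 1995.

## A Arity functions

**Lemma A.1.** *If some term is non-terminating, then so is some term that respects $ar$.*

*Proof.* Define
$$(x\,\vec s)^\circ=x\,\vec s^{\,\circ},\qquad ((\lambda x.u)\,\vec s)^\circ=(\lambda x.u^\circ)\,\vec s^{\,\circ},\qquad (f\,\vec s)^\circ=\lambda\vec y.\,f\,\vec s^{\,\circ}\,\vec y,$$
where $\vec y$ is the shortest list that gives $f$ at least $ar(f)$ arguments. Then $s^\circ$ respects $ar$. Let $\gamma^\circ(Z)=\gamma(Z)^\circ$. We observe:

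1. $s^\circ\,t^\circ\to^*(s\,t)^\circ$. The two sides are equal unless $s$ is a symbol with too few arguments, and then one $\beta$-step suffices.
2. $u^\circ[\vec x:=\vec v^{\,\circ}]\to^*(u[\vec x:=\vec v])^\circ$. This follows by induction on $u$, using 1 when the head is some $x_j$.
3. $r\gamma^\circ\to^*(r\gamma)^\circ$ if $r$ respects $ar$. This follows by induction on $r$, using 2 and then 1 when the head is a meta-variable application.

If $\ell$ is the left-hand side of a head rule, then $\ell\gamma^\circ=(\ell\gamma)^\circ$. Indeed, its symbols have enough arguments, and its meta-variables occur only as $Z[\vec x]$ with nothing applied to them. So a head step $\ell\gamma\to r\gamma$ gives
$$(\ell\gamma)^\circ=\ell\gamma^\circ\to r\gamma^\circ\to^*(r\gamma)^\circ .$$
An internal step changes one component, and the translation places components in a context that depends only on the kind of head and the number of arguments. By induction, $s\to t$ therefore implies $s^\circ\to^+t^\circ$. ∎

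## B Computability: the set $C$

*Proof of Thm. 2.7.* For a set $I$ of base-type terms, let $\Phi(I)$ contain the base-type terms $s$ such that all one-step reducts of $s$ are in $I$ and, if $s=f\,\vec s$, each $s_i$ with $i\in Acc(f)$ is $I$-computable. Thus (L) says that $C=\Phi(C)$.

*(C) implies (L).* A set satisfying (C) is closed under $\to$, so $C\subseteq\Phi(C)$. If $s\in\Phi(C)$, then every $(\to\cup\rightsquigarrow_C)$-step from $s$ ends in $C$. So $s$ meets both requirements of (C).

*Construction.* Fix a sort $\iota$. Suppose that $I$ and $J$ agree on the sorts strictly below $\iota$, and that $I\subseteq J$ on the sorts equivalent to $\iota$. A simultaneous induction on $\sigma$, unfolding Defs. 2.5 and 2.6, shows:

- if $\iota\succeq_+\sigma$, then $I$-computable terms of type $\sigma$ are $J$-computable;
- if $\iota\succ_-\sigma$, then $J$-computable terms of type $\sigma$ are $I$-computable.

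So once $C$ is fixed strictly below $\iota$, the map $\Phi$ is a monotone operator on sets of terms whose sort is equivalent to $\iota$, and it depends on no other sorts. Let $C$ be its least fixpoint there. By the Knaster–Tarski theorem, this exists and is contained in every $I$ with $\Phi(I)\subseteq I$. Well-founded recursion along $\succ$ gives $C=\Phi(C)$.

*Termination.* Let $W$ be the set of members of $C$ that terminate under $\to\cup\rightsquigarrow_C$. Assume inductively that $W=C$ strictly below $\iota$, and let $s\in\Phi(W)$ have a sort equivalent to $\iota$. Then $s\in C$ by monotonicity, and its one-step reducts are in $W$.

Suppose $s\rightsquigarrow_Cs_i\,\vec t$. The type $\tau$ of each $t_j$ satisfies $\iota\succ_-\tau$, so $t_j$ is $W$-computable. Since $s_i$ is $W$-computable too, $s_i\,\vec t\in W$. Hence $s\in W$, and leastness gives $W=C$ on these sorts.

Every member of $C$ therefore meets the requirements of (C). Conversely, the terms meeting them are terminating and closed under reduction. They lie in $C=\Phi(C)$ by induction along $\to$. ∎

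The conditions for a set of reducibility candidates in [8] are immediate from (L) and the termination of the members of $C$.

## C Why the three corrections are needed

Each example has a single sort $o$ and maximal arities. The symbols $a$ and $b$ have type $o$, and empty sets of conditions are omitted.

**Example C.1 (Without (R1), both theorems fail).** Let $Z:o\to o$ be declared without arguments, and take
$$g\,Z\Rightarrow Z[a],\qquad a\Rightarrow(\lambda x.g\,x)\,(\lambda y.b).$$
In [8], $Z[a]\gamma$ is $w[y:=a]$ if $\gamma(Z)=\lambda y.w$, and is $\gamma(Z)\,a$ otherwise. So $a\to^+(\lambda x.x\,a)\,(\lambda y.b)\rhd a$, and the system is non-terminating. It is also AFP. Its dynamic pairs are
$$g^\sharp Z\Rrightarrow Z[a],\qquad g^\sharp Z\Rrightarrow a^\sharp\ (\{Z:1\}),\qquad a^\sharp\Rrightarrow g^\sharp(\lambda y.b),$$
and the last two are its static pairs.

Nothing can follow the third pair, since $\lambda y.b$ ignores its argument. Only the third can follow the second. A link of the first ends in a term with the non-terminating strict subterm $a$, so it does not occur in a minimal chain. By (S2) and (S4), $\beta$-pairs alone form no chain. Hence there is no minimal dynamic chain, and no static chain.

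**Example C.2 (Without (R3), the static theorem fails).** Take the non-terminating AFP system
$$f\,a\Rightarrow f\,((\lambda x.f\,x)\,b),\qquad f\,b\Rightarrow a.$$
Nothing can follow the pair $f^\sharp a\Rrightarrow f^\sharp b$. So every static chain uses $f^\sharp a\Rrightarrow p$ with $p=f^\sharp((\lambda x.f\,x)\,b)$. We have both $p\unrhd_\emptyset\lambda x.f\,x$ and $p\unrhd_\emptyset f$. Neither term is computable, since $a$ is computable and $f\,a$ is non-terminating. Thus no chain would be computable if Def. 3.9 used $\unrhd_B$ in place of $\blacktriangleright_B^*$.

**Example C.3 (Without (R2), the static theorem fails).** Let $x$ and $W$ have type $(o\to o)\to o$, and let $K=\lambda x'y'.f\,x'\,y'$. Take
$$f\,(\lambda x.x\,Z[x])\,W\Rightarrow Z[W]\,b,\qquad g\,W\,W\,b\,K\Rightarrow g\,W\,W\,b\,K.$$
This system is non-terminating, and it would be AFP without (R2). Every static chain uses the pair $g^\sharp\,W\,W\,b\,K\Rrightarrow g^\sharp\,W\,W\,b\,K$. A computable chain would therefore make $K$ computable. We show that it is not.

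With a single sort, (L) and induction along $\to\cup\,\rhd$ show that $C$ contains all terminating terms of type $o$. Fix a variable $y$ of the type of $x$, and put
$$u_w=\lambda z.\,g\,w\,y\,z\,K,\qquad T=\lambda x.x\,u_x .$$
Then $K\,T\,y\to^*g\,y\,y\,b\,K$, which is non-terminating. So it suffices to show that $T$ is computable. By Lemma 4.5(d), we need $w\,u_w$ to terminate for every computable $w$.

- Suppose $w$ does not reduce to $y$. For terminating $s$, the term $g\,w\,y\,s\,K$ has no lazy step, so it terminates. Hence $u_w$ is computable, and so is $w\,u_w$.
- Suppose $w\to^*y$. By Lemma 4.2(b) and induction, $w\rightarrowtail^*y$. These are $\beta$-steps, because all rules have base type. The term $u_w$ terminates, as $z$ never reduces to $b$. So $y\,u_w$ terminates. Applying Lemma 4.5(c) in mode T backwards along the $\beta$-steps shows that $w\,u_w$ terminates.
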